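\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Conj}[Th]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\V}{\operatorname{V}}

\begin{document}

\title{The volume polynomial of three lattice polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{volume polynomial, lattice polygon, mixed volume, ternary quadratic form, intersection number, toric surface}
\subjclass[2020]{Primary 52B20, 52A39; Secondary 11H55, 14M25, 68Q17}

\begin{abstract}
Soprunov and Soprunova described the volume polynomials of two lattice polygons and conjectured that every integer ternary form satisfying Heine's inequalities is the volume polynomial of three. We prove that this holds up to a scalar factor, and without a factor for almost all forms. Among such forms with matrix entries in $[\eta T,T]$, whose number has order $T^6$, the number of exceptions has exact order $T^4$. No bounded factor suffices, and recognizing the exceptions is NP-hard under randomized reductions. For any number of polygons, we show that the discrete and the continuous Heine--Shephard problems agree outside a thin boundary layer.
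\end{abstract}

\maketitle

\section{Introduction}

Let $K_1,\dots,K_n$ be convex bodies in the plane and let $\Vol$ denote twice the Euclidean area. By a theorem of Minkowski, for $x_1,\dots,x_n\geq 0$ we have
$$\Vol(x_1K_1+\dots+x_nK_n)=\sum_{i,j}\V(K_i,K_j)x_ix_j,$$
where $\V$ is the normalized mixed area. This quadratic form is the {\it volume polynomial} of the bodies. We denote its matrix by $M(K_1,\dots,K_n)$, and the set of all such matrices by $\cV_n$. A matrix in $\cV_n$ has non-negative entries and, by Minkowski's inequality, at most one positive eigenvalue. Heine \cite{Hei38} proved that for $n=3$ these conditions are also sufficient. Shephard \cite{She60} treated two bodies in any dimension, and a description of $\cV_n$ for all $n$ has recently been given by Folkerts \cite{Fol26}.

The discrete Heine--Shephard problem \cite[Problem 1.1]{SS24} asks what happens when the bodies are required to be lattice polygons. Call a matrix {\it realizable} if it equals $M(P_1,\dots,P_n)$ for some lattice polygons $P_i$, which may be segments or points. A realizable matrix is an integer point of $\cV_n$. The main theorem of Soprunov and Soprunova \cite[Thm.~4.2]{SS24} is that every integer point of $\cV_2$ is realizable, and they proposed the following extension.

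\begin{Conj}[{\cite[Conj.~6.1]{SS24}}]\label{C:SS}
Every integer matrix in $\cV_3$ is realizable.
\end{Conj}

Later work has dealt with related questions. Gerrity and Soprunov \cite{GS26} prescribe only the off-diagonal entries. They show that these are arbitrary for three lattice polygons and obey arithmetic constraints for four. Huang, Huh, Micha{\l}ek, Wang, and Wang \cite{HHMWW} show that every non-negative rational symmetric matrix with at most one positive eigenvalue is proportional to an intersection matrix on a projective surface, which need not be toric. We know of no earlier result that settles Conjecture~\ref{C:SS}, even up to scaling.

In this paper we show that the conjecture is false, and we determine to what extent it is true. Write $T$ for a bound on the entries. Our main result, Theorem~\ref{T:count}, is that for each $\eta\in(0,1)$ the number of non-realizable integer matrices in $\cV_3$ with entries in $[\eta T,T]$ has exact order $T^4$, out of a total of order $T^6$. The upper bound comes from an explicit sufficient condition for realizability (Theorem~\ref{T:short}), and the lower bound from the Riemann--Roch theorem. With no restriction on the ratios of the entries, we prove that an integer matrix in $\cV_3$ is realizable as soon as its distance from the boundary is at least $CT^{3/4}$. The same holds in $\cV_n$ for every $n$, with $T^{9/10}$ in place of $T^{3/4}$ (Theorem~\ref{T:depth}). Moreover, every integer matrix in $\cV_3$, including those on the boundary, becomes realizable after multiplication by a positive integer $k\leq T^3$ (Theorem~\ref{T:rational}). Thus Heine's theorem holds over the rationals.

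Two further results limit what can be hoped for. By Theorem~\ref{T:thin}, the factor $k$ cannot be bounded, and the exponent $3/4$ cannot be lowered below $1/2$. By Theorem~\ref{T:hard}, deciding whether a $3\times3$ matrix is realizable is at least as hard as factoring integers, and is NP-hard under randomized reductions. So, unless these problems are easy, the theorem of \cite{SS24} has no exact analogue for three polygons in terms of finitely many inequalities, congruences, and greatest common divisors.

Sections~\ref{S:prelim} and~\ref{S:forms} contain the geometric and the arithmetic tools. We construct polygons in Section~\ref{S:main} and study obstructions in Section~\ref{S:obstructions}. In Section~\ref{S:curves} we restate the results for intersection numbers, and in Section~\ref{S:conclusion} we list what remains open.

\section{Preliminaries}\label{S:prelim}

In this section we fix notation and describe the operation on polygons that underlies our constructions. For the standard facts on mixed areas see \cite[Ch.~5]{Sch14}.

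The mixed area is symmetric, Minkowski bilinear, and monotone. It is invariant under independent translations and under simultaneous linear maps of determinant $\pm1$. If $Q$ is a polygon and $h_K$ is the support function of $K$, then
\begin{equation}\label{e:support}
\V(K,Q)=\sum_e h_K(\nu_e).
\end{equation}
Here $e$ runs over the edges of $Q$ (a segment has two), and $\nu_e$ is the outer normal of the same length as $e$. In particular, $\V([0,u],[0,u'])=|\det(u,u')|$. We put $\Delta=\conv\{(0,0),(1,0),(0,1)\}$. For $x,y,z\geq0$ the hexagon
$$H(x,y,z)=[0,(x,0)]+[0,(0,y)]+[0,(z,z)]$$
has $\Vol H(x,y,z)=2(xy+yz+zx)$. It contains $[0,x]\times[0,y]$ and lies in $[0,x+z]\times[0,y+z]$.

We identify a symmetric matrix $M=(m_{ij})$ with the form $M(v)=v^{\top}Mv$, and a vector in $\R^n$ with a linear form. Thus for vectors $x,y$ the symbols $x^2$ and $2xy$ stand for $xx^{\top}$ and $xy^{\top}+yx^{\top}$. Inequalities between vectors are coordinatewise. We write $e_1,\dots,e_n$ for the standard basis, $J$ for the all-ones matrix, $\|M\|$ for the operator norm, and $T(M)$ for the largest entry of $M$.

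We say that $M$ has {\it depth at least} $\delta$ if every real symmetric matrix $M'$ with $\|M'-M\|\leq\delta$ lies in $\cV_n$. Taking $M'=M\pm\delta I$, we see that then
\begin{equation}\label{e:depth}
m_{ii}\geq\delta\ \text{ for all } i,\quad\text{and all eigenvalues but the largest are at most }-\delta.
\end{equation}
For a matrix in $\cV_3$ the converse holds as well, by Heine's theorem and the inequalities $m_{ij}^2\geq m_{ii}m_{jj}$.

The polygons in \cite{SS24} are quadrilaterals with two corners cut off. We also cut corners, but we first create many of them.

\begin{Lem}\label{L:cut}
For every $r\geq1$ there are positive integers $w,\gamma$ with the following property. Let $s,m_1,\dots,m_r\in\Z^n$ satisfy $0\leq m_j\leq s$, and let $P_1,\dots,P_n$ be lattice polygons with $ws_i\Delta\subset P_i\subset\R^2_{\geq0}$. Then the matrix
$$M(P_1,\dots,P_n)-\gamma s^2-m_1^2-\dots-m_r^2$$
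is realizable.
\end{Lem}

\begin{proof}
Put $u_j=(1,j-r-1)$ for $0\leq j\leq r$, so that $\det(u_{j-1},u_j)=1$, and put $w=(r+1)(r+2)$. Let $\Gamma$ be the convex broken line that starts at $(0,w)$ and has edges $2u_0,\dots,2u_r$. It ends at $(2r+2,0)$ and lies in $w\Delta$. Let $\gamma$ be the normalized area between $\Gamma$ and the axes.

Given real numbers $0\leq\mu_j\leq\sigma$, cut off the $j$-th interior vertex $p$ of $\sigma\Gamma$ along the segment from $p-\mu_ju_{j-1}$ to $p+\mu_ju_j$, for $1\leq j\leq r$. The cuts do not overlap, since each edge has length $2\sigma$ in units of $u_j$. We obtain a convex broken line in $w\sigma\Delta$ with fixed edge directions, whose vertices depend linearly on $(\sigma,\mu)$. The normalized area under it is $\gamma\sigma^2+\sum\mu_j^2$.

For $w\sigma\Delta\subset P\subset\R^2_{\geq0}$, let $P[\sigma,\mu]$ be the part of $P$ on or above this line. Its support function equals that of the broken line on $\R^2_{\leq0}$, and equals $h_P$ elsewhere. Hence $P[\sigma,\mu]$ is Minkowski linear in $(P,\sigma,\mu)$. The polygons $P_i'=P_i[s_i,m_1(e_i),\dots,m_r(e_i)]$ are lattice polygons, and for $x\geq0$ we get
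$$\Vol\Big(\sum x_iP_i'\Big)=\Vol\Big(\sum x_iP_i\Big)-\gamma s(x)^2-\sum m_j(x)^2.\qedhere$$
\end{proof}

\section{Quadratic forms}\label{S:forms}

In this section we put a ternary form into the shape required by Lemma~\ref{L:cut}, and count the forms for which our method fails. We begin with a uniform version of Heine's theorem. The proof views polygons as points of a hyperbolic space, in the manner of Bavard and Ghys \cite{BG92}.

\begin{Lem}\label{L:hex}
For every $\rho\in(0,1)$ there is $c>0$ with the following property. Let $t,\pi_1,\pi_2$ be linear forms on $\R^3$ such that $t(e_i)>0$ and $\pi_1(e_i)^2+\pi_2(e_i)^2\leq\rho\, t(e_i)^2$ for $i=1,2,3$. Then
$$t^2-\pi_1^2-\pi_2^2=2(xy+yz+zx),$$
where $x,y,z\geq ct$ are linear combinations of $t,\pi_1,\pi_2$ with coefficients at most $1/c$ in absolute value.
\end{Lem}

\begin{proof}
The points $a_i=(\pi_1(e_i),\pi_2(e_i))/t(e_i)$ lie in the closed disc of radius $\sqrt\rho$. Any three points of the open unit disc are interior to some triangle inscribed in the unit circle. Indeed, enclose them in the interior of a triangle lying in the open disc, and push its vertices away from an interior point. By compactness, there is a finite list of inscribed triangles, depending only on $\rho$, such that in one of them all barycentric coordinates of $a_1,a_2,a_3$ exceed a positive constant.

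Let $b_1,b_2,b_3$ be the vertices of that triangle. The vectors $(1,b_j)$ are isotropic for the form $t^2-\pi_1^2-\pi_2^2$ and have positive pairwise products. Rescale them by positive factors so that these products equal $1$, and let $x,y,z$ be the coordinates in the resulting basis. Then the form is $2(xy+yz+zx)$, and the values of $x,y,z$ at $(1,a_i)$ are fixed positive multiples of the barycentric coordinates of $a_i$.
\end{proof}

Let $|M|$ be the positive semidefinite square root of the matrix $M^2$, and put
$$\lambda(M)=\min\{v^{\top}|M|v : v\in\Z^3,\ v\neq0\}.$$
An integer matrix has $\lambda(M)=0$ exactly when it is singular. Also, $\lambda(M)$ is at least the smallest absolute value of an eigenvalue of $M$.

We use two classical facts. The first is the transference theorem: for a lattice in Euclidean $3$-space, the length of a shortest non-zero vector times the covering radius of the dual lattice is at most $3/2$, see \cite{Ban93}. The second is the theorem of Mordell and Ko: a positive definite ternary form with an integer matrix is a sum of six squares of integer linear forms \cite{Ko37}.

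\begin{Prop}\label{P:decomp}
For every $\eta>0$ and all positive integers $w,\gamma$ there is $C>0$ with the following property. Let $M\in\cV_3$ be an integer matrix with $m_{ii}\geq\eta T(M)$ for all $i$ and $\lambda(M)\geq C$. Then
$$M=2(xy+yz+zx)-\gamma s^2-\sum_{j=1}^{18}m_j^2$$
for some $x,y,z,s,m_j\in\Z^3_{\geq0}$ with $x,y\geq ws$ and $m_j\leq s$.
\end{Prop}

\begin{proof}
The matrix $M$ has signature $(1,2)$. Its spectral decomposition gives
$$M=t^2-\pi_1^2-\pi_2^2,\qquad G:=|M|=t^2+\pi_1^2+\pi_2^2,$$
where $t\geq0$ by the Perron--Frobenius theorem. Since $m_{ii}\leq t(e_i)^2\leq\|M\|\leq3T(M)$, the hypothesis of Lemma~\ref{L:hex} holds with $\rho=1-\eta/3$. Let $c$ be the corresponding constant. Fix $\varepsilon\in(0,c/(8w)]$, small enough that $\kappa=\varepsilon^2/8$ satisfies $(4\gamma+18)\varepsilon^2+\kappa<1$. Adding $(4\gamma+18)\varepsilon^2t^2+\kappa G$ to $M$ multiplies $t$ by a factor between $1$ and $2$ and shrinks $\pi_1,\pi_2$. So the lemma gives real forms $x_0,y_0,z_0\geq ct$ with
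\begin{equation}\label{e:real}
M+(4\gamma+18)\varepsilon^2t^2+\kappa G=2(x_0y_0+y_0z_0+z_0x_0).
\end{equation}

We now round. Measure linear forms in the norm dual to $\sqrt G$, and put $\tau=\lambda(M)^{-1/2}$. Implied constants depend only on $\eta,w,\gamma$. The forms $t,x_0,y_0,z_0$ have norm $O(1)$. By transference, every real form is within $3\tau$ of an integer form in any prescribed class modulo $2$. Choose integer forms $x,y,z,\sigma$ within $3\tau$ of $x_0,y_0,z_0,\varepsilon t$, and put
$$s=2\sigma,\qquad E=2(xy+yz+zx)-\gamma s^2-M.$$
The matrices $e_i^2$ and $(e_i+e_j)^2$ form a basis of the symmetric $3\times3$ matrices over $\Z/2$. So we can choose integer forms $m_1,\dots,m_6$ within $3\tau$ of $\varepsilon t$ such that
$$F=\tfrac12\big(E-m_1^2-\dots-m_6^2-12\sigma^2\big)$$
is an integer matrix. By \eqref{e:real}, we have $F(v)=(\kappa/2+O(\tau))G(v)$ uniformly in $v\in\R^3$.

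Since $G(e_i)\leq2t(e_i)^2$, rounding changes the value of each form at $e_i$ by $O(\tau)t(e_i)$. Hence, if $C$ is large, we have $x,y,z\geq ct/2$, the forms $\sigma,m_1,\dots,m_6$ lie between $\frac23\varepsilon t$ and $\frac43\varepsilon t$, and $0<F(v)\leq\kappa G(v)$ for $v\neq0$. In particular $x,y\geq ws$, and $0\leq m_j\leq s$ for $j\leq 6$.

By the Mordell--Ko theorem, $F=\ell_1^2+\dots+\ell_6^2$ with integer forms $\ell_j$. We have
$$\ell_j(e_i)^2\leq\kappa G(e_i)\leq\tfrac14\varepsilon^2t(e_i)^2\leq\sigma(e_i)^2,$$
so the twelve forms $\sigma\pm\ell_j$ lie between $0$ and $s$. Their squares add up to $12\sigma^2+2F$. Taking them as $m_7,\dots,m_{18}$ gives $E=\sum_{j=1}^{18}m_j^2$.
\end{proof}

\begin{Prop}\label{P:count}
Fix $C>0$. The number of integer symmetric $3\times3$ matrices $M$ with $\lambda(M)\leq C$ and entries at most $T$ in absolute value is $O(T^4)$.
\end{Prop}

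\begin{proof}
For each such $M$ there is a primitive $v\in\Z^3$ with $v^{\top}|M|v\leq C$ and $|v|=O(T)$. Indeed, if $M$ has rank $3$, then all eigenvalues of $|M|$ are at least $(3T)^{-2}$, so any minimal vector will do. If $M$ has rank $2$, take $v$ in the kernel. The adjugate of $M$ is then a non-zero integer multiple of $vv^{\top}$, so $|v|^2=O(T^2)$. The case of smaller rank is clear.

Fix $v$. Let $b_1,b_2$ be a reduced basis of the lattice $v^\perp\cap\Z^3$, with lengths $\beta_1\leq\beta_2$. The angle between these vectors is between $60^\circ$ and $120^\circ$, and $|v|\leq\beta_1\beta_2\leq2|v|$. The integer vector $a=Mv$ satisfies $|a|^2\leq C\|M\|=O(T)$ and $|\langle a,v\rangle|\leq C$. So it lies in one of $O(1)$ cosets of this lattice, and it takes
$$O\big((1+\sqrt T/\beta_1)(1+\sqrt T/\beta_2)\big)$$
values. The difference of two matrices with the same $a$ annihilates $v$. Hence it equals $\sum_{i,j\leq2}n_{ij}b_ib_j^{\top}$ with integers $n_{ij}=n_{ji}=O(T/(\beta_i\beta_j))$. Thus each $a$ comes from
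$$O\big((1+T/\beta_1^2)(1+T/(\beta_1\beta_2))(1+T/\beta_2^2)\big)$$
matrices. As $\beta_1^2\leq\beta_1\beta_2=O(T)$, the product of the two bounds is
$$O\big(T^4|v|^{-4}+T^{5/2}\beta_1^{-3}|v|^{-1}\big).$$

The first terms sum over $v\in\Z^3\setminus\{0\}$ to $O(T^4)$. For the second terms, fix $b_1=b$. Then $v$ lies in the planar lattice $b^\perp\cap\Z^3$ of covolume $|b|$, and $|v|\geq|b|/2$. For $X\geq|b|/2$ this lattice has $O(X^2/|b|)$ points of length at most $X$, so $\sum|v|^{-1}=O(T/|b|)$. The second terms therefore contribute $O(T^{7/2}\sum_b|b|^{-4})=O(T^{7/2})$.
\end{proof}

\section{The volume polynomial}\label{S:main}

In this section we prove our realization theorems. We start with the rational case, where the polygons can be written down explicitly. The first and the third of them are right triangles, as in Shephard's construction \cite{She60}.

\begin{Th}\label{T:rational}
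For every non-zero integer matrix $M\in\cV_3$ there is a positive integer $k\leq T(M)^3$ such that $kM$ is realizable. Consequently, every rational matrix in $\cV_3$ is the matrix of three polygons with rational vertices.
\end{Th}

\begin{proof}
Write
$$M=\begin{pmatrix}a&q&B\\ q&m&p\\ B&p&c\end{pmatrix}.$$
We have $\det M\geq0$, and the principal $2\times2$ minors are non-positive. Relabeling the variables permutes the numbers $Bq-ap$, $pq-Bm$, $Bp-cq$. At most one of them is negative, since, for example, $ap>Bq$ and $cq>Bp$ would give $ac>B^2$. So we may assume
$$ap\leq Bq,\qquad cq\leq Bp.$$
We may also assume $B>0$. This is automatic if $pq<Bm$. Otherwise every labeling is allowed, and if all off-diagonal entries vanish, then $M$ is realized by a triangle and two points.

Put $P_1=\conv\{(0,0),(B,0),(0,a)\}$ and $P_3=\conv\{(0,0),(c,0),(0,B)\}$. Let $P_2$ be a polygon that contains $(p,0)$ and $(0,q)$ and lies in
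$$Q=\{(X,Y)\in\R^2_{\geq0} : aX+BY\leq Bq,\ BX+cY\leq Bp\}.$$
Note that both points belong to $Q$. By \eqref{e:support},
$$\V(P_1,P_2)=h_{P_2}(a,B)=Bq,\qquad\V(P_3,P_2)=h_{P_2}(B,c)=Bp,$$
and $\V(P_1,P_3)=\max(B^2,ac)=B^2$. So $M(P_1,P_2,P_3)=BM$, provided $\Vol(P_2)=Bm$. If the vertices of $P_2$ lie in a lattice containing $\Z^2$ with index $j$, then mapping this lattice onto $\Z^2$ shows that $jBM$ is realizable.

\noindent{\it Case 1: $Bm\leq pq$.} If $q=0$, then $m=0$ and we take $P_2=[0,(p,0)]$. Otherwise take $P_2=\conv\{(p,0),(0,q),(p-Bm/q,0)\}$. In either case $j\leq T(M)$.

\noindent{\it Case 2: $Bm>pq$.} Put $d=Bp-cq$. Direct computation gives
\begin{align*}
(Bq-ap)\,d-(Bm-pq)(B^2-ac)&=B\det M\geq0,\\
pd-c(Bm-pq)&=B(p^2-cm)\geq0.
\end{align*}
If $d=0$, the second line gives $c=0$, and then the first line fails. So $d>0$. Let
$$(X,Y)=(p,0)+\frac{Bm-pq}{d}\,(-c,B).$$
Then $Y>0$ and $BX+cY=Bp$, and the two lines above say that $aX+BY\leq Bq$ and $X\geq0$. Thus $(X,Y)\in Q$. Since $qX+pY=Bm>pq$, the polygon $P_2=\conv\{(0,0),(p,0),(X,Y),(0,q)\}$ has normalized area $Bm$. Here we can take $j\leq d\leq T(M)^2$.

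For the last claim, clear denominators, realize a multiple of the matrix, and rescale one coordinate of the plane by a rational number.
\end{proof}

Next we turn to realizing $M$ itself.

\begin{Th}\label{T:short}
For every $\eta>0$ there is $C(\eta)$ such that every integer matrix $M\in\cV_3$ with $\min_i m_{ii}\geq\eta T(M)$ and $\lambda(M)\geq C(\eta)$ is realizable.
\end{Th}

\begin{proof}
Take $w,\gamma$ from Lemma~\ref{L:cut} with $r=18$, and decompose $M$ by Proposition~\ref{P:decomp}. The lattice hexagons $P_i=H(x_i,y_i,z_i)$ have matrix $2(xy+yz+zx)$ and satisfy $ws_i\Delta\subset P_i\subset\R^2_{\geq0}$. Now apply Lemma~\ref{L:cut}.
\end{proof}

To allow smaller diagonal entries and more polygons, we round convex bodies instead of linear forms.

\begin{Lem}\label{L:round}
For every $n$ there are a positive integer $w$ and a symmetric matrix $D$ with the following property. Let $M$ be an integer symmetric $n\times n$ matrix, and let $\sigma$ be a positive integer with $\sigma^2\geq12nL$. If $M+\sigma^2D=M(K_1,\dots,K_n)$ for convex bodies with $w\sigma\Delta\subset K_i\subset[0,L]^2$, then $M$ is realizable.
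\end{Lem}

\begin{proof}
Take $w,\gamma$ from Lemma~\ref{L:cut} with $r=2n(n+1)$, and put
$$D=\gamma J+\frac12\sum_{i<j}(e_i+e_j)^2+\frac12\sum_ie_i^2.$$
Let $P_i$ be the convex hull of the points $(\lfloor X\rfloor,\lfloor Y\rfloor)$ with $(X,Y)\in K_i$. Then $w\sigma\Delta\subset P_i\subset[0,L]^2$. With $S=[0,1]^2$ we have $K_i\subset P_i+S$ and $P_i\subset K_i+(-S)$. By monotonicity, the entries of $E=M(P_1,\dots,P_n)-M(K_1,\dots,K_n)$ are at most $4L+2\leq6L\leq\sigma^2/(2n)$ in absolute value. Therefore
$$M(P_1,\dots,P_n)-\gamma\sigma^2J-M=\sum_{i<j}a_{ij}(e_i+e_j)^2+\sum_ia_{ii}e_i^2,$$
where $a_{ij}=\sigma^2/2+E_{ij}$ and $a_{ii}=\sigma^2/2+E_{ii}-\sum_{j\neq i}E_{ij}$ lie in $[0,\sigma^2]$. These numbers are integers, because the left side is an integer matrix. Write each of them as a sum of four squares and apply Lemma~\ref{L:cut} with $s=(\sigma,\dots,\sigma)$.
\end{proof}

\begin{Th}\label{T:depth}
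For every $n\geq2$ there is $C_n$ such that every integer matrix $M\in\cV_n$ of depth at least $C_nT(M)^{9/10}$ is realizable. For $n=3$, depth at least $C_3T(M)^{3/4}$ suffices.
\end{Th}

\begin{proof}
We may assume $T=T(M)>0$. Let $\delta$ be the stated lower bound for the depth, so $\delta\leq T$ by \eqref{e:depth}. Put $\varepsilon=\delta/(20n^2T)$. Put $\rho=\varepsilon$ for the first claim and $\rho=1$ for the second. Take $w,D$ from Lemma~\ref{L:round}, and let $\sigma=\lfloor c\,\varepsilon\rho\sqrt T\rfloor$. Here $c\leq1/(4w)$ depends only on $n$ and is small enough that $\|\sigma^2D\|\leq\delta/4$. We will find bodies $K_i'$ with matrix $M_1=M+\sigma^2D$ and
\begin{equation}\label{e:goal}
\tfrac14\varepsilon\rho\sqrt T\,\Delta\subset K_i'\subset[0,\,3n^2\sqrt T/\rho]^2.
\end{equation}
This suffices. Indeed, the remaining hypothesis $\sigma^2\geq36n^3\sqrt T/\rho$ of Lemma~\ref{L:round} holds once $\varepsilon^2\rho^3\sqrt T$ exceeds a constant depending on $n$, and in both claims this quantity is a positive power of $C_n/(20n^2)$.

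Put $M_0=(I+\varepsilon J)^{-1}M_1(I+\varepsilon J)^{-1}$. Then $\|M_0-M_1\|\leq2n\varepsilon\|M_1\|\leq\delta/5$, so $\|M_0-M\|\leq\delta/2$. Hence $M_0$ has depth at least $\delta/2$. Its largest eigenvalue is at least $T/2$, so $\|M_0^{-1}\|\leq2/\delta$ by \eqref{e:depth}. The sum of its entries is between $T/2$ and $2n^2T$.

\noindent{\it The case $n=3$, $\rho=1$.} By Lemma~\ref{L:hex}, applied to the spectral decomposition of $M_0$, we have $M_0=2(xy+yz+zx)$ with $x,y,z\geq0$. Let $X,Y,Z$ be the sums of the coordinates of $x,y,z$. By symmetry we may assume $Z\leq X,Y$. Then $R^2=XY$ lies between $T/12$ and $9T$. The bodies $H(x_i,y_i,z_i)+\varepsilon H(X,Y,Z)$ have matrix $M_1$. After applying the linear map $\operatorname{diag}(R/X,R/Y)$, which has determinant $1$, they contain $[0,\varepsilon R]^2$ and lie in $[0,4R]^2$. This gives \eqref{e:goal}.

\noindent{\it The general case, $\rho=\varepsilon$.} Choose bodies $K_i$ with matrix $M_0$ and let $K=\sum K_i$. We first give them a common corner. Fix an arc of the unit circle of length less than $\pi$. For a body $K'$, let $p(K')$ be the intersection point of the two support lines whose outer normals are the ends of the arc, and put $\widehat{K'}=\conv(K'\cup\{p(K')\})$. The support function of $\widehat{K'}$ equals $\langle p(K'),\cdot\rangle$ on the arc and $h_{K'}$ off it. Hence the operation is Minkowski linear.

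The difference $\Vol(\widehat K)-\Vol(K)$ depends continuously on the arc. It tends to $0$ as the length tends to $0$, and to $\infty$ as the length tends to $\pi$. Choose the arc so that it equals $A=\varepsilon\delta/8$, and note that $4\varepsilon^2T\leq A\leq T$. The bodies $\widehat K_i$ have matrix $M_0+E$, where the entries of $E$ are non-negative and add up to $A$. Thus $\|E\|\leq A$.

The set $\widehat K\setminus K$ lies in the triangle spanned by $p(K)$ and two points of $K$, one on each support line. So this triangle has normalized area $a^2\geq A$. Translate each $K_i$ so that $p(K_i)=0$, and apply a linear map of determinant $\pm1$ that takes the triangle to $a\Delta$. Then $0\in\widehat K_i\subset\R^2_{\geq0}$ for all $i$. Since $a\Delta\subset\widehat K$ and $\Vol(\widehat K)\leq3n^2T$, convexity gives $\widehat K\subset[0,3n^2T/a]^2$.

It remains to correct the error $E$. As $\|M_0^{-1}E\|\leq\varepsilon/4$, the binomial series defines $U=(I+M_0^{-1}E)^{-1/2}$, and $\|U-I\|\leq\varepsilon/4$. We have $U^{\top}M_0=M_0U$, and hence $U^{\top}(M_0+E)U=M_0$. The matrix $(g_{ij})=U(I+\varepsilon J)$ differs from $I+\varepsilon J$ by at most $\varepsilon/2$ in norm, so its entries lie in $[\varepsilon/2,2]$. The bodies $K_i'=\sum_jg_{ji}\widehat K_j$ have matrix $M_1$ and satisfy $\frac\varepsilon2\widehat K\subset K_i'\subset2\widehat K$. Since $a\geq2\varepsilon\sqrt T$, this gives \eqref{e:goal}.
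\end{proof}

\begin{Cor}\label{C:density}
If $M$ is an integer matrix in the interior of $\cV_n$, then $kM$ is realizable for all sufficiently large integers $k$. Of the integer matrices in $\cV_3$ with entries at most $T$, whose number has order $T^6$, all but $O(T^{23/4})$ are realizable.
\end{Cor}

\begin{proof}
The first claim holds because depth grows linearly with $k$. For the second, note that $\cV_3$ has non-empty interior, and group the matrices into $O(T^5)$ progressions $M+jI$, $j\in\Z$. Along a progression, the diagonal entries and the eigenvalues increase by $1$ at each step. So it has only $O(T^{3/4})$ members in $\cV_3$ that violate \eqref{e:depth} with $\delta=C_3T^{3/4}$.
\end{proof}

\section{Non-realizable forms}\label{S:obstructions}

In this section we give three different obstructions to realizability. The first one shows that the count implied by Theorem~\ref{T:short} is sharp.

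\subsection{The number of exceptions}

\begin{Prop}\label{P:RR}
Let $M$ be realizable and let $v\in\Z^n$ satisfy $M(v)\geq-1$. Then $Mv\geq0$ or $Mv\leq0$.
\end{Prop}

\begin{proof}
We use standard facts on toric surfaces \cite[Ch.~6 and 10]{CLS11}. Let $P_1,\dots,P_n$ realize $M$, and take a smooth complete toric surface whose fan refines their normal fans. The polygons define globally generated divisors $D_i$ with $(D_i,D_j)=m_{ij}$. Put $D=\sum v_iD_i$. By Riemann--Roch,
$$\chi(D)+\chi(-D)=2+(D,D)\geq1.$$
After replacing $v$ by $-v$ if necessary, we have $\chi(D)\geq1$. By Serre duality, either $D$ or $K-D$ is linearly equivalent to an effective divisor, where $K$ is the canonical divisor. In the second case so is $-D$, because $-K$ is effective. An effective divisor has non-negative intersection with each $D_i$, and $(D,D_i)=(Mv)_i$.
\end{proof}

\begin{Th}\label{T:count}
Fix $\eta\in(0,1)$. There are constants $c_1,c_2>0$ such that, for all large $T$, the number of non-realizable integer matrices in $\cV_3$ with entries in $[\eta T,T]$ lies between $c_1T^4$ and $c_2T^4$. The number of all integer matrices in $\cV_3$ with entries in $[\eta T,T]$ has order $T^6$.
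\end{Th}

\begin{proof}
The upper bound follows from Theorem~\ref{T:short} and Proposition~\ref{P:count}. The last claim holds because the set of matrices in $\cV_3$ with entries in $[\eta,1]$ has non-empty interior.

For the lower bound, put $\theta=(1-\eta)/10$ and choose integers
$$X,Z\in[(1-9\theta)T,(1-8\theta)T],\quad Y\in[(1-2\theta)T,(1-\theta)T],\quad a,b\in[1,\sqrt{\theta T}].$$
The number of choices has order $T^4$, and they give distinct matrices
$$M=\begin{pmatrix}X&X-a&Y\\ X-a&X-2a-1&Y+b\\ Y&Y+b&Z\end{pmatrix},$$
with entries in $[\eta T,T]$ for large $T$. For $v=e_1-e_2$ we have $M(v)=-1$ and $Mv=(a,a+1,-b)$. By Proposition~\ref{P:RR}, $M$ is not realizable. The $M$-orthogonal complement of $v$ has basis $e_1+av$, $e_3-bv$, with Gram matrix
$$\begin{pmatrix}X+a^2&Y-ab\\ Y-ab&Z+b^2\end{pmatrix}.$$
Its diagonal entries are positive and at most $(1-7\theta)T$, while $Y-ab\geq(1-3\theta)T$. So its determinant is negative, $M$ has signature $(1,2)$, and $M\in\cV_3$.
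\end{proof}

\subsection{Thin polygons}
Consider the matrices
$$M_N=\begin{pmatrix}1&N&N\\ N&1&N+1\\ N&N+1&1\end{pmatrix}.$$
The two smallest eigenvalues of $M_N$ are at most $3/2-N$. So for $N\geq3$ it lies in $\cV_3$ and has depth at least $1$.

\begin{Th}\label{T:thin}
If $1\leq k\leq N/33$, then $kM_N$ is not realizable. In particular, the factor in Theorem~\ref{T:rational} cannot be bounded by $o(T(M))$, and there are infinitely many non-realizable integer matrices $M\in\cV_3$ of depth at least $\sqrt{T(M)}/6$.
\end{Th}

\begin{proof}
The last claim follows from the first by taking $N=33k$. Suppose that $P_1,P_2,P_3$ realize $kM_N$, and let $P$ be their sum, so $\Vol(P)=k(6N+5)$. By the inequality of Fejes T\'oth and Makai \cite{FTM74}, the lattice width $W$ of $P$ satisfies $W^2\leq\frac43\Vol(P)$. As $N\geq33k\geq33$, this gives $W<N/2$. Choose lattice coordinates in which $W$ is the horizontal width of $P$. The horizontal widths $w_i$ of the $P_i$ are positive integers with sum $W$.

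Let $(w_i,y_i^+)$ be the vector from the lowest leftmost point of $P_i$ to its highest rightmost point. Let $(w_i,y_i^-)$ be the vector from the highest leftmost point to the lowest rightmost point. Then $\ell_i=y_i^+-y_i^-$ is the total length of the vertical edges of $P_i$. These four points span a possibly degenerate trapezoid in $P_i$, so $\ell_iw_i\leq k$.

We first show that the slopes of the edges of different polygons are separated. Put $u_i=(w_i,y_i^+)$ and $\mu_i=y_i^+/w_i$. By monotonicity, $|\det(u_i,e)|\leq\Vol(P_i)=k$ for each edge vector $e$ of $P_i$. So the slope of every non-vertical edge of $P_i$ is within $k/w_i$ of $\mu_i$. Furthermore, $P_i$ lies in a parallelogram spanned by $u_i$ and a vertical vector of length $\V(P_i,[0,u_i])/w_i\leq k$. Therefore, for $i\neq j$,
$$2k(w_i+w_j)<kN\leq\V(P_i,P_j)\leq w_iw_j|\mu_i-\mu_j|+k(w_i+w_j),$$
and hence $|\mu_i-\mu_j|>k/w_i+k/w_j$. Thus we can list the indices as $a,b,c$ so that all finite edge slopes of $P_a$ are less than those of $P_b$, which are less than those of $P_c$.

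Let $i$ precede $j$ in this list. For the lower edges and the right vertical edge of $P_j$, the support function of $P_i$ is attained at its lowest rightmost point. For the other edges it is attained at its highest leftmost point. So \eqref{e:support} gives $\V(P_i,P_j)=w_iy_j^+-w_jy_i^-$, and we obtain
$$w_c\V(P_a,P_b)+w_a\V(P_b,P_c)-w_b\V(P_a,P_c)=\ell_bw_aw_c.$$
Write $\V(P_i,P_j)=k(N+\epsilon_{ij})$, where exactly one of $\epsilon_{ab},\epsilon_{bc},\epsilon_{ac}$ is $1$ and the others are $0$. Put $\ell=\ell_b/k\in[0,1/w_b]$ and $S=w_a+w_c$. Then
\begin{equation}\label{e:widths}
N(S-w_b)=\ell w_aw_c-\epsilon_{ab}w_c-\epsilon_{bc}w_a+\epsilon_{ac}w_b.
\end{equation}
If $w_b<S/2$, the left side exceeds $NS/2$, while the right side is at most $S^2/4+S/2<NS/2$. Hence $w_b\geq S/2$ and $\ell w_aw_c\leq S/2$. The right side of \eqref{e:widths} is now at most $3W/2<N$ in absolute value, so both sides vanish and $w_b=S$. This is impossible if $\epsilon_{ac}=1$. If $\epsilon_{ab}=1$, it gives $\ell w_a=1$, contradicting $\ell w_a\leq w_a/w_b<1$. The case $\epsilon_{bc}=1$ is symmetric.
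\end{proof}

\subsection{Divisors in an interval}

\begin{Prop}\label{P:divisor}
Let $p,q$ be positive even integers and let $N$ be odd, with $0<N<pq$. The matrix
$$\begin{pmatrix}1&q&p\\ q&0&pq-N\\ p&pq-N&0\end{pmatrix}$$
lies in $\cV_3$. It is realizable if and only if $N=ij$ for some positive integers $i\leq q$ and $j\leq p$.
\end{Prop}

\begin{proof}
The determinant $(pq-N)(pq+N)$ is positive and the matrix is indefinite, so it lies in $\cV_3$. In any realization we may assume $P_1=\Delta$, while $P_2$ and $P_3$ are segments. Rotate their edge vectors by a right angle to get $u,u'\in\Z^2$. By \eqref{e:support}, the conditions become $\nu(u)=q$, $\nu(u')=p$, and $|\det(u,u')|=pq-N$, where
$$\nu(X,Y)=\max(|X|,|Y|,|X-Y|).$$
The unit ball of $\nu$ is the hexagon with vertices $\pm(1,0),\pm(1,1),\pm(0,1)$, and all twelve of its symmetries preserve $\Z^2$. Up to the sign of $u'$, the two vectors point to the same side or to adjacent sides. So we may assume $u=(q,i)$, and either $u'=(p,j)$ or $u'=(j,p)$, with $0\leq i\leq q$ and $0\leq j\leq p$. In the first case the determinant is even, whereas $pq-N$ is odd. In the second case it equals $pq-ij$.
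\end{proof}

For example, $p=q=2$ and $N=3$ show that $x^2+4xy+4xz+2yz$ is a counterexample to Conjecture~\ref{C:SS}.

\begin{Th}\label{T:hard}
Consider the problem of deciding whether an integer matrix in $\cV_3$, with entries written in binary, is realizable. Integer factorization reduces to this problem in deterministic polynomial time, and the problem is NP-hard under randomized polynomial-time reductions.
\end{Th}

\begin{proof}
Let $N$ be odd. It has a divisor in an interval $[L,U]$ exactly when $N=ij$ with $i\leq U$ and $j\leq N/L$. Since $i$ and $j$ are odd, these bounds can be replaced by even integers $q$ and $p$, and the answer is negative if $pq<N$. So Proposition~\ref{P:divisor} and binary search find a proper divisor of $N$ whenever there is one.

The passage from partitions to divisors in an interval is folklore, and we include it for completeness. The following problem is NP-complete \cite[SP12]{GJ79}: given positive integers $a_1,\dots,a_r$ with sum $S$, can they be split into two parts with equal cardinalities and equal sums? Put $Y=Y_0(rS)^4$, where $Y_0$ is a large absolute constant, and choose primes
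$$\pi_l\in\big[Y^4+a_lY^3,\ Y^4+a_lY^3+Y^3/(20r)\big],\qquad 1\leq l\leq r.$$
By Ingham's theorem \cite{Ing37}, an interval $[x,x+y]$ with $x^{2/3}\leq y\leq x$ contains at least a constant times $y/\log x$ primes for large $x$. So random sampling and primality testing find the $\pi_l$ in expected polynomial time.

Let $N=\prod\pi_l$. Each factorization $N=ij$ comes from a splitting $\{1,\dots,r\}=A\sqcup A'$, and expanding the logarithms gives
$$\log(i/j)=4(|A|-|A'|)\log Y+\frac1Y\Big(\sum_{l\in A}a_l-\sum_{l\in A'}a_l+\theta\Big),\qquad|\theta|\leq\frac1{10}.$$
Thus $\max(i,j)^2/N$ is at most $e^{0.1/Y}$ if the splitting is a solution, and at least $e^{0.9/Y}$ otherwise. Let $p=q$ be the least positive even integer with $q^2\geq N(1+1/(2Y))$. Since $N\geq Y^4$, we have $e^{0.1/Y}<q^2/N<e^{0.9/Y}$. Hence the matrix of Proposition~\ref{P:divisor} is realizable if and only if a solution exists.
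\end{proof}

\section{Connection to intersection numbers of curves}\label{S:curves}

In this section we translate our results, using the same dictionary as \cite[Sec.~5]{SS24}. The stable intersection number of two plane tropical curves is the mixed area of their Newton polygons \cite[Sec.~4.6]{MS15}. Likewise, globally generated divisors on a complete toric surface correspond to lattice polygons, and their intersection numbers are mixed areas \cite{CLS11}. Every collection of lattice polygons arises in both ways. So a matrix is realizable if and only if it is the intersection matrix of tropical curves (possibly empty), and also if and only if it is the intersection matrix of globally generated divisors on a smooth complete toric surface. Theorems~\ref{T:rational} and~\ref{T:depth} now give the following.

\begin{Cor}
Let $M$ be a non-zero symmetric $3\times3$ matrix with non-negative integer entries and at most one positive eigenvalue. For some positive integer $k\leq T(M)^3$, the matrix $kM$ is the intersection matrix of three plane tropical curves, and of three globally generated divisors on a smooth complete toric surface. One can take $k=1$ if \eqref{e:depth} holds with $\delta=C_3T(M)^{3/4}$.
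\end{Cor}

Thus, for three divisors, toric surfaces already produce all the intersection matrices allowed by the Hodge index theorem, up to scaling. Theorems~\ref{T:count}, \ref{T:thin}, and~\ref{T:hard} apply to these intersection matrices as well.

\section{Conclusion}\label{S:conclusion}

For forms whose matrix entries are of comparable size, Theorem~\ref{T:count} gives the exact order of the number of exceptions to Conjecture~\ref{C:SS}. When the diagonal entries are much smaller than the others, our bounds do not match. The total number of exceptions with entries at most $T$ has order between $T^4$ and $T^{23/4}$. The least factor that makes an integer matrix in $\cV_3$ realizable has, in the worst case, order between $T$ and $T^3$. The depth that guarantees realizability has order between $T^{1/2}$ and $T^{3/4}$. We have not been able to close these gaps. For the last one we expect Theorem~\ref{T:thin} to be close to the truth, and we propose the following replacement for Conjecture~\ref{C:SS}.

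\begin{Conj}
For every $\epsilon>0$ there is $C$ such that every integer matrix $M\in\cV_3$ of depth at least $C\,T(M)^{1/2+\epsilon}$ is realizable.
\end{Conj}

\end{document}
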